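\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\kk{\mathbf k}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[Numerically trivial automorphisms]{Numerically trivial automorphisms of varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J50, 14F17, 14M25}
\keywords{numerically trivial automorphisms, cohomological support loci, maximal Albanese dimension}

\begin{abstract}
A smooth projective variety of general type and of maximal Albanese dimension has at most four automorphisms acting trivially on its rational cohomology, provided that its dimension is at most three. We show that there is no bound in any dimension $n\geq 4$. For $n\geq 8$ there is no bound even for automorphisms acting trivially on integral cohomology. The examples come from fourfolds of general type and of maximal Albanese dimension on which a general local system of rank one has no cohomology at all.
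\end{abstract}
\maketitle

\section{Introduction}

This article is about automorphisms of complex varieties of general type which cannot be detected on cohomology. For a smooth projective variety $X$ we write
$$\Aut_{\Z}(X)\subset \Aut_{\Q}(X)\subset \Aut(X)$$
for the subgroups acting trivially on $H^*(X,\Z)$ and on $H^*(X,\Q)$. Their elements are called \textit{cohomologically trivial} and \textit{numerically trivial} respectively. These groups are finite when $X$ is of general type, and they are trivial for curves of genus at least $2$. The basic question is whether their order is bounded in terms of $\dim X$. For surfaces this follows from the work of Cai \cite{C}.

The strongest results concern varieties of maximal Albanese dimension, that is, varieties with a morphism to an abelian variety which is generically finite onto its image.

\begin{theo}[Cai--Liu--Zhang \cite{CLZ}]\label{surfaces}
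Let $X$ be a smooth projective surface of general type and of maximal Albanese dimension. Then $|\Aut_{\Q}(X)|\leq 2$, and $\Aut_{\Q}(X)$ is trivial if $q(X)\geq 3$.
\end{theo}

The boundedness question in higher dimensions was taken up by Jiang, Liu and Zhao, who obtained the following among other results.

\begin{theo}[Jiang--Liu--Zhao \cite{JLZ}]\label{threefolds}
Let $X$ be a smooth projective threefold of general type and of maximal Albanese dimension. Then $|\Aut_{\Q}(X)|\leq 4$.
\end{theo}

Our first result answers the question for varieties of maximal Albanese dimension in all the remaining dimensions. The answer is negative.

\begin{theo}\label{main1}
For all $n\geq 4$ and $m\geq 2$, there is a smooth projective $n$-fold $Y$ of general type and of maximal Albanese dimension such that $\Aut_{\Q}(Y)$ contains a subgroup $(\Z/m)^{2\lfloor n/4\rfloor}$ acting freely on $Y$.
\end{theo}

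These automorphisms are deck transformations of abelian \'etale covers. With one more dimension, there are also examples with fixed points.

\begin{theo}\label{main2}
For all $n\geq 5$ and $m\geq 2$, there is a smooth projective $n$-fold of general type and of maximal Albanese dimension with a numerically trivial automorphism of order $m$ which fixes a divisor pointwise.
\end{theo}

Torsion classes in cohomology do not restore boundedness.

\begin{theo}\label{main3}
For each $n\geq 8$ there is an integer $c\geq 1$ with the following property. For every $m$ prime to $c$, there is a smooth projective $n$-fold $Y$ of general type and of maximal Albanese dimension such that $\Aut_{\Z}(Y)$ contains a subgroup $\Z/m$ acting freely on $Y$.
\end{theo}

All three theorems come from a statement on cohomological support loci. If $X$ is of general type and of maximal Albanese dimension, then
$$V^0(K_X)=\{P\in\Pic^0(X)\mid H^0(X,K_X\otimes P)\neq 0\}$$
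generates $\Pic^0(X)$, by a theorem of Chen and Hacon \cite{CH}. Ein and Lazarsfeld \cite{EL} found a threefold for which $V^0(K_X)$ is nevertheless a proper subset. Their example resolves a $(\Z/2)^2$-cover of a product of three elliptic curves. The cover has isolated singularities, and the exceptional divisors contribute to the cohomology of every local system of rank one. In dimension four, we find covers and resolutions for which the whole twisted cohomology disappears.

\begin{theo}\label{acyclic}
Let $p\in\{2,3\}$. There are a smooth projective fourfold $X$ of general type and a generically finite morphism
$$a:X\rightarrow E_0\times E_1\times E_2\times E_3$$
onto a product of elliptic curves with the following property. Let $\kk$ be a field of characteristic different from $p$, and for each $i$ let $\chi_i$ be a non-trivial $\kk$-local system of rank one on $E_i$. Then
$$H^j\big(X,a^*(\chi_0\boxtimes\chi_1\boxtimes\chi_2\boxtimes\chi_3)\big)=0\quad\text{for all } j.$$
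\end{theo}

\begin{rema}
The morphism $a$ cannot be finite: Sawin proved in the appendix to \cite{DJL} that a smooth variety of general type which is finite over an abelian variety has non-zero Euler number. The finite covers underlying our examples belong to the circle of constructions studied in \cite{EL,CDJ,DJL}. The new ingredient is the choice of the resolution, and the conclusion of Theorem \ref{acyclic} is lost after blowing up a single point. We resolve by a fan which is a cone over part of its boundary. Coning is a known way to obtain subdivisions whose local $h$-polynomial, in the sense of Stanley \cite{St}, vanishes; see \cite{MGPSS}. Our argument does not use that theory, and works with coefficients of positive characteristic, as Theorem \ref{main3} requires.
\end{rema}

\section{Fourfolds without twisted cohomology}

\subsection{Set-up}\label{setup}

Let $G$ be a finite abelian group generated by non-zero elements $e_0,e_1,e_2,e_3$, and let $m_i$ be the order of $e_i$. We call a subset $I\subset\{0,1,2,3\}$ \textit{independent} if the sum of the subgroups $\langle e_i\rangle$, $i\in I$, is direct. For a character $h$ of $G$ we set
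$$I(h):=\{i\mid h(e_i)=1\}.$$
We impose three conditions:
\begin{itemize}
\item[(G1)] $e_1+e_2+e_3=0$;
\item[(G2)] the sets $\{0,1\}$, $\{0,2\}$ and $\{0,3\}$ are independent;
\item[(G3)] for every non-trivial character $h$, the set $I(h)$ is non-empty and independent.
\end{itemize}

\begin{lemm}\label{groups}
The following data satisfy $\mathrm{(G1)}$, $\mathrm{(G2)}$ and $\mathrm{(G3)}$:
\begin{itemize}
\item[(1)] $G=\Z/3\times\Z/3$, with $e_0=(1,2)$, $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(2,2)$;
\item[(2)] $G=\Z/2\times\Z/4$, with $e_0=(1,2)$, $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(1,3)$.
\end{itemize}
\end{lemm}
\begin{proof}
Condition (G1) is clear. In case (1), the $\langle e_i\rangle$ are the four subgroups of order $3$, and the kernel of a non-trivial character is one of them. This gives (G2) and (G3).

In case (2), the element $e_0$ has order $2$ and lies in none of $\langle e_1\rangle$, $\langle e_2\rangle$, $\langle e_3\rangle$, which gives (G2). The kernels of the non-trivial characters are
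$$\langle e_0\rangle,\quad \langle e_1\rangle,\quad \langle e_2\rangle,\quad \langle e_3\rangle,\quad \langle e_0,e_1\rangle.$$
The corresponding sets $I(h)$ are the four singletons and $\{0,1\}$, which gives (G3).
\end{proof}

We use \cite{CLS} as our reference for toric varieties. Let $\varepsilon_0,\dots,\varepsilon_3$ be the standard basis of $\Z^4$, and let $x_0,\dots,x_3$ be the coordinates on $\R^4$. Consider the lattices
$$N_0:=\bigoplus_i\Z\, m_i\varepsilon_i\ \subset\ N:=\ker\big(\Z^4\rightarrow G,\ \varepsilon_i\mapsto e_i\big)\ \subset\ \Z^4.$$
Let $\sigma=\R_{\geq0}^4$, and let $\sigma_I$ be its face spanned by the $\varepsilon_i$ with $i\in I$. The primitive vectors of $N$ on the edges of $\sigma$ are the $m_i\varepsilon_i$. Hence $\sigma_I$ is a smooth cone for $N$ exactly when $I$ is independent.

For $i=1,2,3$, put $\tau_i:=\sigma\cap\{x_i=0\}$. By \cite[Theorem 11.1.9]{CLS}, any fan can be made smooth by a sequence of star subdivisions which leaves its smooth cones unchanged. We apply this to the fan formed by $\tau_1,\tau_2,\tau_3$ and their faces, with the lattice $N$, and call the result $\Delta$. By (G1), the vector
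$$v:=\varepsilon_1+\varepsilon_2+\varepsilon_3$$
belongs to $N$. We define
$$\Sigma:=\Delta\cup\{\delta+\R_{\geq0}v\mid\delta\in\Delta\}.$$

\begin{lemm}\label{fan}
The set $\Sigma$ is a projective subdivision of $\sigma$, and it is smooth for $N$. It contains $\sigma_I$ and $\sigma_I+\R_{\geq0}v$ for every independent set $I$.
\end{lemm}
\begin{proof}
The star subdivision of $\sigma$ at $v$ has the three maximal cones $\tau_i+\R_{\geq0}v$. If we apply to it the star subdivisions used to construct $\Delta$, we obtain $\Sigma$. So $\Sigma$ is a projective subdivision of $\sigma$. For $i=1,2,3$ we have $x_i(v)=1$, and therefore
$$N=(N\cap\{x_i=0\})\oplus\Z v.$$
Each $\delta\in\Delta$ is smooth and lies in some $\tau_i$, so $\delta+\R_{\geq0}v$ is smooth. Finally, an independent set $I$ does not contain $\{1,2,3\}$, by (G1). Thus $\sigma_I$ is a smooth face of some $\tau_i$, and it belongs to $\Delta$.
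\end{proof}

Let $Z$ be the smooth toric variety of $(\Sigma,N)$, with torus $T=\C^4/N$. The inclusion $N\subset\Z^4$ gives a projective toric morphism
$$\pi:Z\rightarrow \C^4/H\rightarrow\C^4.$$
Here $H=N/N_0\subset\prod_i\Z/m_i$ acts diagonally, and $\C^4/H$ is the toric variety of $(\sigma,N)$. The first arrow is birational. The second is the quotient by $G=\Z^4/N\subset T$, and is induced by $(y_i)\mapsto(y_i^{m_i})$.

\subsection{The variety $X$}

For $0\leq i\leq3$, choose an elliptic curve $E_i$, an ample line bundle $L_i$ on it, and a section $s_i$ of $M_i:=L_i^{m_i}$ whose divisor $D_i$ is reduced. The equation $y_i^{m_i}=s_i$ defines a smooth connected curve $C_i$ in the total space of $L_i$. It is a cyclic cover of $E_i$ with group $\Z/m_i$. Let $A=\prod_iE_i$. We use the same letters for the pull-backs of $L_i$, $M_i$ and $s_i$ to $A$, and we let $D$ be the ample divisor $\{s_0s_1s_2s_3=0\}$.

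The $L_i$ define a torsor over $A$ under the torus $\C^4/N_0$, which acts on $Z$ through $T$. Twisting $\pi$ by this torsor gives morphisms of fiber bundles over $A$,
$$\mathcal Z\rightarrow\Big(\bigoplus_iL_i\Big)\Big/H\rightarrow\bigoplus_iM_i.$$
We pull them back along the section $(s_0,\dots,s_3)$ of the last bundle, and obtain
$$a:X\rightarrow W\xrightarrow{\ w\ }A,\qquad W=(C_0\times C_1\times C_2\times C_3)/H.$$
The group $G$ acts on $X$ and on $W$ over $A$. The variety $Z$ carries a $T$-linearized $\pi$-ample line bundle, so $X$ is projective.

For $x\in A$ we write $I(x):=\{i\mid s_i(x)=0\}$. On a small analytic neighborhood of $x$ we can trivialize the $L_i$ so that $s_j=1$ for $j\notin I(x)$. The $s_i$ with $i\in I(x)$ are part of a coordinate system at $x$. Hence, with $I=I(x)$, the morphism $a$ is locally the product of a polydisc with
\begin{equation}\label{local}
\pi^{-1}\big(\C^I\times\{(1,\dots,1)\}\big)\longrightarrow\C^I.
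\end{equation}

\begin{lemm}\label{general}
The variety $X$ is a smooth connected fourfold of general type.
\end{lemm}
\begin{proof}
The source of \eqref{local} is a fiber of the map
$$\pi^{-1}\big(\C^I\times(\C^*)^{I^c}\big)\rightarrow(\C^*)^{I^c}.$$
This map is $T$-equivariant, and $T$ acts transitively on its target. So the fiber is smooth and transverse to the toric strata of $Z$. It follows that $X$ is smooth and that $F:=a^{-1}(D)_{\mathrm{red}}$ is a normal crossing divisor. The dense open set $X\setminus F$ is isomorphic to an open subset of $W$, so $X$ is connected.

The morphism $\pi$ identifies the logarithmic cotangent bundles of $Z$ and $\C^4$. By \eqref{local}, we get
$$K_X+F\sim a^*(K_A+D)\sim a^*D.$$
A component of $F$ comes from a ray of $\Sigma$. If $u\in N$ is the primitive vector of this ray, the multiplicity of the component in $a^*D$ is $\sum_ix_i(u)$. This is at least $2$, since no $\varepsilon_i$ belongs to $N$. Hence $a^*D-2F$ is effective, and
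$$2K_X\sim a^*D+(a^*D-2F)$$
is big.
\end{proof}

\subsection{The proof of Theorem \ref{acyclic}}

By Lemmas \ref{groups} and \ref{general}, it is enough to prove the following statement. We omit pull-backs of local systems from the notation.

\begin{theo}\label{vanishing}
Let $X$ be constructed from data satisfying $\mathrm{(G1)}$, $\mathrm{(G2)}$ and $\mathrm{(G3)}$. Let $\kk$ be a field in which $|G|$ is invertible, and let $\chi=\chi_0\boxtimes\dots\boxtimes\chi_3$ be a $\kk$-local system of rank one on $A$ with every $\chi_i$ non-trivial. Then $H^*(X,\chi)=0$.
\end{theo}
\begin{proof}
We may assume that $\kk$ is algebraically closed. Then $H^*(X,\chi)$ is the direct sum of its eigenspaces $H^*(X,\chi)_h$ for the characters $h:G\rightarrow\kk^*$. These characters have the same kernels as the complex ones, so (G3) applies to them. Since $\chi_i$ is non-trivial, we have
\begin{equation}\label{elliptic}
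H^*(E_i,\chi_i)=0\quad\text{for }0\leq i\leq3.
\end{equation}

\medskip
\noindent{\bf Step 1. $H^*(X,\chi)_h=0$ for $h\neq1$.}
\medskip

We claim that the natural map
\begin{equation}\label{compare}
(w_*\kk_W)_h\rightarrow(Ra_*\kk_X)_h
\end{equation}
is an isomorphism. We check this on the stalks at a point $x\in A$, using proper base change. Put $I=I(x)$.

Suppose first that $I\subset I(h)$. Then $I$ is independent by (G3), so $\sigma_I\in\Sigma$ by Lemma \ref{fan}. Hence $X\rightarrow W$ is an isomorphism over a neighborhood of $x$.

Suppose next that there is some $i\in I\setminus I(h)$. By \eqref{local}, the fiber $a^{-1}(x)$ is the fiber of $\pi$ over the point with coordinates $0$ for indices in $I$ and $1$ for the others. The image of $\C^I$ in $T=\C^4/N$ is a connected group which preserves this fiber. It contains $e_i$, the class of $\varepsilon_i$. So $e_i$ acts trivially on $H^*(a^{-1}(x),\kk)$, and for the same reason on $H^*(w^{-1}(x),\kk)$. As $h(e_i)\neq1$, both stalks in \eqref{compare} vanish. This proves the claim.

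Let $h_i$ be the character of $\Z/m_i=\langle e_i\rangle$ induced by $h$. Every prime dividing $|H|$ divides $|G|$, so $|H|$ is invertible in $\kk$. The claim and the K\"unneth formula give
$$H^*(X,\chi)_h\simeq H^*(W,\chi)_h\simeq\bigotimes_{i=0}^3H^*(C_i,\chi_i)_{h_i}.$$
By (G3), some $h_i$ is trivial. The corresponding factor is $H^*(E_i,\chi_i)$, which is zero.

\medskip
\noindent{\bf Step 2. The geometry of $X/G$.}
\medskip

The quotient $\overline X:=X/G$ is constructed in the same way as $X$, from the toric variety $\overline Z=Z/G$ of the fan $\Sigma$ with the lattice $\Z^4$. For this lattice, the star subdivision of $\sigma$ at $v$ defines $\C\times\mathrm{Bl}_0\,\C^3$. Let $B$ be the blow-up of $E_1\times E_2\times E_3$ at the finite set $D_1\times D_2\times D_3$. We thus have morphisms
$$\overline X\rightarrow E_0\times B\rightarrow A,$$
and we denote by $f:\overline X\rightarrow B$ the induced projection. For $\{i,j,k\}=\{1,2,3\}$, let $R_i\subset B$ be the strict transform of the curve $\{s_j=s_k=0\}$. Each component of $R_i$ maps isomorphically onto $E_i$, and $R_1,R_2,R_3$ are pairwise disjoint.

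Over $B^\circ:=B\setminus(R_1\cup R_2\cup R_3)$, the strata of $E_0\times B$ correspond to faces of the cones
$$\sigma_{\{0,j\}}+\R_{\geq0}v,\qquad j=1,2,3.$$
These cones belong to $\Sigma$, by (G2) and Lemma \ref{fan}. Therefore
\begin{equation}\label{open}
f^{-1}(B^\circ)\simeq E_0\times B^\circ.
\end{equation}

We now describe $f$ over $R_1$; the cases of $R_2$ and $R_3$ are the same. Let $z_0,\dots,z_3$ be the coordinates on $\C^4$. The chart of $\C\times\mathrm{Bl}_0\,\C^3$ given by $\tau_1+\R_{\geq0}v$ has coordinates
$$z_0,\quad u_2=z_2/z_1,\quad u_3=z_3/z_1,\quad z_1.$$
We have $\Z^4=(\Z^4\cap\{x_1=0\})\oplus\Z v$, and on this cone $\Sigma$ is the product of $\Delta|_{\tau_1}$ with the ray of $v$. So over this chart $\overline Z$ is a product $Z_1\times\C$. Here the coordinate on $\C$ is $z_1$, and $Z_1$ is the toric modification of $\C^3$, with coordinates $(z_0,u_2,u_3)$, defined by $\Delta|_{\tau_1}$.

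The corresponding open subset $B_1\subset B$ is the complement of the strict transform of $\{s_1=0\}$. It contains $R_1$, which is the common zero locus of the regular sections
$$s_2/s_1\in H^0(B_1,M_2\otimes M_1^{-1}),\qquad s_3/s_1\in H^0(B_1,M_3\otimes M_1^{-1}).$$
By the product decomposition, $f^{-1}(B_1)\rightarrow E_0\times B_1$ is the pull-back of $Z_1\rightarrow\C^3$, twisted by the three line bundles concerned, along $(s_0,s_2/s_1,s_3/s_1)$.

Let $\Phi\rightarrow E_0$ be the pull-back of $Z_1\rightarrow\C^3$, twisted by $M_0$, along $(s_0,0,0)$. The torus $(\C^*)^2$ which rescales $u_2$ and $u_3$ acts on $\Phi$ over $E_0$. Restricting the above description to $R_1$, we find that
$$f^{-1}(R_1)\rightarrow R_1$$
is the fiber bundle with fiber $\Phi$ associated with the $(\C^*)^2$-torsor of $M_2\otimes M_1^{-1}$ and $M_3\otimes M_1^{-1}$. Its projection to $E_0$ is induced by $\Phi\rightarrow E_0$.

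\medskip
\noindent{\bf Step 3. $H^*(X,\chi)^G=0$.}
\medskip

Since $|G|$ is invertible in $\kk$, we have $H^*(X,\chi)^G=H^*(\overline X,\chi)$. By \eqref{open}, \eqref{elliptic} and the K\"unneth formula,
$$H_c^*(f^{-1}(B^\circ),\chi)=0.$$

Let $R\simeq E_i$ be a component of some $R_i$, and let $f_R:f^{-1}(R)\rightarrow R$ be the restriction of $f$. On $f^{-1}(R)$ we have $\chi\simeq\chi_0\otimes\chi_i$. The structure group $(\C^*)^2$ of $f_R$ is connected and acts on $\Phi$ over $E_0$, so it acts trivially on $H^*(\Phi,\chi_0)$. Hence the sheaves $R^jf_{R*}\chi_0$ are constant, and each $R^jf_{R*}\chi$ is a direct sum of copies of $\chi_i$. The Leray spectral sequence and \eqref{elliptic} give
$$H^*(f^{-1}(R),\chi)=0.$$

The complement of $f^{-1}(B^\circ)$ in $\overline X$ is the disjoint union of these $f^{-1}(R)$. The long exact sequence for cohomology with compact supports now shows that $H^*(\overline X,\chi)=0$. Together with Step 1, this proves the theorem.
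\end{proof}

\section{Numerically trivial automorphisms}

In this section $X$ is either of the two fourfolds of Theorem \ref{acyclic}.

\begin{prop}\label{covers}
Let $\Gamma$ be a finite quotient of $\Z^2$. There is a connected \'etale Galois cover $X_\Gamma\rightarrow X$ with group $\Gamma$ such that $\Gamma$ acts trivially on $H^*(X_\Gamma,\Q)$.
\end{prop}
\begin{proof}
Choose a surjection $H_1(E_i,\Z)\rightarrow\Gamma$ for each $i$. Their sum is a homomorphism $H_1(A,\Z)\rightarrow\Gamma$. It defines an \'etale $\Gamma$-cover of $A$, and we let $X_\Gamma$ be its pull-back to $X$. Then
$$H^*(X_\Gamma,\C)=\bigoplus_{\chi:\,\Gamma\rightarrow\C^*}H^*(X,\chi)$$
is the decomposition into eigenspaces for $\Gamma$. A non-trivial character of $\Gamma$ is non-trivial on every $H_1(E_i,\Z)$, so its summand vanishes by Theorem \ref{acyclic}. Thus $H^*(X_\Gamma,\C)=H^*(X,\C)$, and $\Gamma$ acts trivially. The equality in degree $0$ shows that $X_\Gamma$ is connected.
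\end{proof}

The class of smooth projective varieties of general type and of maximal Albanese dimension is stable under products and under connected \'etale covers. It contains the curves of genus $2$. Moreover, if $g\in\Aut_\Q(Y)$, then $g\times\mathrm{id}\in\Aut_\Q(Y\times Y')$ for any $Y'$, by the K\"unneth formula.

\begin{proof}[Proof of Theorem \ref{main1}]
Write $n=4k+r$ with $0\leq r\leq3$, and let $\Gamma=(\Z/m)^2$. Take for $Y$ the product of $k$ copies of $X_\Gamma$ and $r$ curves of genus $2$. The group $\Gamma^k$ acts freely on $Y$. It acts trivially on $H^*(Y,\Q)$ by Proposition \ref{covers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
After taking products with curves of genus $2$, it is enough to treat $n=5$. Let $\Gamma=\Z/m$, and let $C\rightarrow E$ be a $\Gamma$-cover of an elliptic curve which is totally ramified at some point $o\in C$. The diagonal action of $\Gamma$ on $X_\Gamma\times C$ is free. So
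$$Y:=(X_\Gamma\times C)/\Gamma$$
is smooth and of general type. It is finite over $X\times E$, hence of maximal Albanese dimension. By Proposition \ref{covers},
$$H^*(Y,\Q)=\big(H^*(X_\Gamma,\Q)\otimes H^*(C,\Q)\big)^\Gamma=H^*(X,\Q)\otimes H^*(E,\Q).$$
A generator of $\Gamma$, acting on $C$ alone, induces an automorphism of $Y$ of order $m$. It is numerically trivial by the last formula, and it fixes the image of $X_\Gamma\times\{o\}$ pointwise.
\end{proof}

\section{Integral coefficients}

Theorem \ref{acyclic} leaves out one characteristic for each of the two fourfolds. To prove Theorem \ref{main3} we use their product, for which no characteristic is left out. We also need the following semisimplicity theorem.

\begin{theo}[Budur--Liu--Wang \cite{BLW}]\label{semisimple}
Let $V$ be a compact K\"ahler manifold, and let $V_\infty\rightarrow V$ be the infinite cyclic cover defined by a surjection $\pi_1(V)\rightarrow\Z$. Then the generator $t$ of the deck group acts semisimply on the torsion submodule of the $\C[t^{\pm1}]$-module $H_j(V_\infty,\C)$, for every $j$.
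\end{theo}

Given a homomorphism $\rho:\pi_1(V)\rightarrow\Z$, a field $\kk$ and $\lambda\in\kk^*$, we denote by $\kk_\lambda$ the local system with monodromy $\gamma\mapsto\lambda^{\rho(\gamma)}$.

\begin{prop}\label{integral}
Let $V$ be a connected compact K\"ahler manifold and $\rho:\pi_1(V)\rightarrow\Z$ a homomorphism. Assume that $H^*(V,\kk_\lambda)=0$ for every field $\kk$ and every $\lambda\in\kk^*\setminus\{1\}$. Then $\rho$ is surjective. Moreover, there is an integer $c\geq1$ such that, for every $m$ prime to $c$, the deck group of the associated $\Z/m$-cover $V_m\rightarrow V$ acts trivially on $H^*(V_m,\Z)$.
\end{prop}
\begin{proof}
The vanishing of $H^0(V,\C_\lambda)$ for all $\lambda\neq1$ shows that $\rho$ is surjective. Let $\Lambda=\Z[t^{\pm1}]$. Fix a finite triangulation of $V$, and let $C_\bullet$ be the chain complex of $V_\infty$. It is a bounded complex of free $\Lambda$-modules of finite rank. We construct two $\Lambda$-linear null-homotopies on it.

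Let $\mathfrak m\subset\Lambda$ be a maximal ideal not containing $t-1$. By assumption, the dual of $C_\bullet\otimes\Lambda/\mathfrak m$ is exact. So $(C_\bullet)_{\mathfrak m}$ is exact, by Nakayama's lemma. Hence $C_\bullet[(t-1)^{-1}]$ is a bounded exact complex of free modules, and is contractible. Clearing denominators in a contraction, we find $r\geq1$ such that $(t-1)^r$ is null-homotopic on $C_\bullet$.

In particular $H_*(V_\infty,\Q)$ is killed by $(t-1)^r$. By Theorem \ref{semisimple}, it is killed by $t-1$. The ring $\Lambda_\Q=\Q[t^{\pm1}]$ is a principal ideal domain. So $C_\bullet\otimes\Q$ is a direct sum of shifts of the complexes
$$\Lambda_\Q\xrightarrow{\ 1\ }\Lambda_\Q\qquad\text{and}\qquad\Lambda_\Q\xrightarrow{\ t-1\ }\Lambda_\Q.$$
On each of these, $t-1$ is null-homotopic. Clearing denominators again, we find an integer $c\geq1$ such that $c(t-1)$ is null-homotopic on $C_\bullet$.

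The cochain complex of $V_m$ is $\mathrm{Hom}_\Z(C_\bullet/(t^m-1)C_\bullet,\Z)$, and both homotopies pass to it. It follows that the $\Lambda$-module $(t-1)H^*(V_m,\Z)$ is killed by each of
$$c,\qquad(t-1)^r,\qquad1+t+\dots+t^{m-1}.$$
A maximal ideal containing these three elements contains $t-1$, and therefore both $c$ and $m$. If $m$ is prime to $c$, there is no such ideal. Thus $(t-1)H^*(V_m,\Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $X$ and $X'$ be the fourfolds of Theorem \ref{acyclic} for $p=2$ and $p=3$. Let $V$ be the product of $X$, $X'$ and $n-8$ curves of genus $2$. Then $V$ maps onto a product of eight elliptic curves. For each of them, choose a surjection from its fundamental group onto $\Z$. The sum of these induces a homomorphism $\rho:\pi_1(V)\rightarrow\Z$.

Let $\kk$ be any field and let $\lambda\in\kk^*\setminus\{1\}$. The local system $\kk_\lambda$ is pulled back from an exterior product of eight non-trivial local systems. If the characteristic of $\kk$ is not $2$, its factor on $X$ has no cohomology. If the characteristic is $2$, its factor on $X'$ has no cohomology. In both cases $H^*(V,\kk_\lambda)=0$, by the K\"unneth formula.

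We may therefore apply Proposition \ref{integral}. For $m$ prime to $c$, the variety $Y=V_m$ has the required properties.
\end{proof}

\begin{rema}
We do not know whether $|\Aut_\Z(Y)|$ is bounded for varieties of general type and of maximal Albanese dimension when $4\leq\dim Y\leq7$.
\end{rema}

\end{document}
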